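\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{booktabs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of tight tradeoffs for palindromes in streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gawrychowski and Uzna\'nski determined, up to a logarithmic factor, the memory
needed to approximate the length of the longest palindrome in a stream of $n$
characters, with additive error $E$ or multiplicative error $1+\eps$. With
Merkurev and Shur they later obtained simpler, real-time algorithms.

We give a shorter, self-contained proof of these tradeoffs. All upper bounds come
from one loop that makes two fingerprint tests per character and is analyzed by
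one invariant. All lower bounds come from one family of texts and one counting
argument. The latter also removes the logarithmic gap: for alphabets of
polynomial size, binary included, the Monte Carlo space complexity is
$\Theta(\min\{n\log|\Sigma|,\frac nE\log n\})$ bits for $1\le E\le0.99n$, and
$\Theta(\frac{\log^2n}{\log(1+\eps)})$ bits for $n^{-0.98}\le\eps\le n^{0.49}$.
\end{abstract}

\section{Introduction}

A streaming algorithm sees its input once, from left to right, and tries to
remember as little of it as possible. We study such algorithms for finding the
length of the longest palindrome, that is, of the longest fragment equal to its
own reversal. Little memory suffices only if both randomization and approximation
are allowed. The resulting tradeoff between memory and error is the main theorem
of Gawrychowski and Uzna\'nski~\cite{GU}. Our aim is to prove all of it, upper and
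lower bounds alike, as simply as we can.

\paragraph{Related work.}
With random access to the text, the problem is solved in linear time by Manacher's
algorithm~\cite{Manacher}. Streaming algorithms on strings, such as the pattern
matching algorithm of Porat and Porat~\cite{PP}, usually replace random access
with Karp--Rabin fingerprints~\cite{KR}. Palindromes with mismatches were studied
in this setting by Grigorescu, Sadeqi Azer and Zhou~\cite{GSZ}.

\paragraph{Model.}
The text $T[1..n]$ is over $\Sigma=\{0,\ldots,\sigma-1\}$, where $\sigma\ge2$.
Both $n\ge2$ and the allowed error are known in advance. Let $L(w)$ be the length
of the longest palindrome in $w$. A number $\ell$ is a \emph{correct answer} for
$w$ if
\[
\ell\le L(w)\le f(\ell),
\]
where $f(\ell)=\ell+E$ in the additive variant and $f(\ell)=(1+\eps)\ell$ in the
multiplicative one. A Las Vegas algorithm never errs, and we measure its expected
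memory. A Monte Carlo algorithm has a fixed amount of memory and may err.

Our algorithm answers after every character, and all its answers are correct with
probability at least $1-n^{-c}$, for any chosen constant $c\ge1$. It runs on a word RAM
with words of $\Omega(\log\max\{n,\sigma\})$ bits. Constants that do not depend on
the text are fixed before the stream starts. Our lower bounds need only the last
answer to be correct, with probability at least $1-1/n$ in the Monte Carlo case.
Logarithms are binary.

\paragraph{Previous work.}
The first tradeoffs are due to Berenbrink, Erg\"un, Mallmann-Trenn and Sadeqi
Azer~\cite{BEMS}. Gawrychowski and Uzna\'nski~\cite{GU} obtained the space bounds
in part~(a) below, with $\bigo(\log n)$ time per character. They also proved a
linear Las Vegas lower bound, and a Monte Carlo lower bound of
$\Omega(M\log\min\{\sigma,M\})$ bits, where $M=\frac nE$ or
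$M=\frac{\log n}{\log(1+\eps)}$. The simplest proof we know of is by Gawrychowski,
Merkurev, Shur and Uzna\'nski~\cite{GMSU}. It replaces the algorithm of~\cite{GU}
with real-time ones and keeps essentially the same lower bound proofs.

\paragraph{Our results.}
We prove the following theorem; see also Table~\ref{tab:results}.

\begin{theorem}\label{thm:main}
The following bounds hold for approximating the longest palindrome in a stream.
\begin{enumerate}
\item[(a)] A Monte Carlo algorithm with $\bigo(1)$ worst-case time per character
achieves additive error $E\in[1,n]$ in $\bigo(\frac nE)$ words, and multiplicative
error $1+\eps$, for $\eps\in[\frac2n,n]$, in
$\bigo(\frac{\log(n\eps)}{\log(1+\eps)})$ words.
\item[(b)] Las Vegas algorithms with $E\le0.99n$ or $1+\eps\le100$ need
$\Omega(n\log\sigma)$ bits in expectation.
\item[(c)] Monte Carlo algorithms with $E\in[1,0.99n]$ need
$\Omega(\min\{n\log\sigma,\frac nE\log n\})$ bits.
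\item[(d)] Monte Carlo algorithms with $\eps\in[n^{-0.98},n^{0.49}]$ need
$\Omega(\frac{\log^2n}{\log(1+\eps)})$ bits.
\end{enumerate}
\end{theorem}

Parts (c) and (d) imply the earlier bounds, because $E\ge1$ and $M=\bigo(n)$. For
$\sigma\le\mathrm{poly}(n)$ they are optimal up to a constant factor. Indeed,
words of $\bigo(\log n)$ bits then suffice in (a), and the term $n\log\sigma$ is
attained by storing the text and answering by brute force.\footnote{The proofs
in~\cite{GU} are phrased in terms of radii of even palindromes, so the limit
$0.49n$ there corresponds to $0.98n$ here. Our proofs also cover that convention.
Trimming preserves parity, so Lemma~\ref{lem:invariant} holds for even palindromes
if the algorithm ignores odd lengths, and~\eqref{eq:lcp} holds because central
palindromes are even.}

\begin{table}[t]
\centering\small
\begin{tabular}{lccc}
\toprule
 & \cite{GU} & \cite{GMSU} & this paper\\
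\midrule
time per character & $\bigo(\log n)$ & $\bigo(1)$ & $\bigo(1)$\\
additive lower bound
 & \multicolumn{2}{c}{$\Omega(M\log\min\{\sigma,M\})$}
 & $\Omega(\min\{n\log\sigma,M\log n\})$\\
multiplicative lower bound
 & \multicolumn{2}{c}{$\Omega(M\log\min\{\sigma,M\})$}
 & $\Omega(M\log n)$\\
\bottomrule
\end{tabular}
\caption{Monte Carlo results, with $M=n/E$ or $M=\log n/\log(1+\eps)$. Lower bounds
are in bits. The space upper bounds are the same in all three papers.}
\label{tab:results}
\end{table}

\paragraph{Overview of the methods.}
The algorithm keeps the best length $\ell$ found so far and a step $d$. It looks
only for palindromes that begin just after a multiple of $d$, and then only two
suffixes of the current text can improve on $\ell$. The step is determined by
$\ell$, and it is only ever replaced by a multiple of itself. Such a change
discards candidates and creates none, so it costs nothing in the proof
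(Section~\ref{sec:basic}). The fingerprints sit in a fixed table and are simply
overwritten (Section~\ref{sec:landmarks}). For the lower bounds, we fix two thirds
of the text at random so that every long palindrome is central, however the last
third is filled in. We then count memory states (Section~\ref{sec:lower}).

\paragraph{Comparison with previous work.}
Several ingredients are borrowed. Storing fingerprints of selected prefixes comes
from~\cite{BEMS}, and landmarks arranged in levels by divisibility come
from~\cite{GU}. For a constant step, our loop is the additive algorithm
of~\cite{GMSU}, and the observation that two tests suffice is theirs. Mirrored hard
instances and error amplification appear in~\cite{GU}. Gaining a factor $\log n$
from the small error probability follows the idea of Jayram and
Woodruff~\cite{JW} for augmented indexing over large domains. We use none of the
lemmas of these papers.

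The simplification lies in two places. First, the multiplicative algorithms
of~\cite{GMSU}, one for $\eps\le1$ and one for $\eps>1$, keep an unevenly spaced
list of checkpoints with individual lifetimes. One has to analyze the spacing of
that list, follow it with a pointer, and delete expired entries in real time. We
consult just one evenly spaced grid at a time, so the additive argument proves the
multiplicative bound for every $\eps$, and there is no list. The periodicity
machinery of~\cite{GU} is not needed either. Second, the lower bounds
of~\cite{GU,GMSU} use an alphabet reduction, a padding word, a bound for an
auxiliary exact problem, a separate $\Omega(\log n)$ bound, two reductions, and a
separate Las Vegas argument. Two lemmas replace all of these.

\section{Preliminaries}\label{sec:prelim}

We write $w[i..j]$ for the fragment of $w$ from position $i$ to position $j$.
\emph{Trimming by $t$} turns $T[i+1..j]$ into $T[i+t+1..j-t]$. The only property of
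palindromes that the algorithm uses is that a trimmed palindrome is a palindrome.

\paragraph{Fingerprints.}
Fix a prime $p\ge\max\{\sigma,n^{c+3}\}$ that fits in $\bigo(1)$ words, and draw
$x\in\mathbb Z_p$ uniformly at random. Working modulo $p$, let
\[
F(i)=\sum_{t=1}^iT[t]x^{t-1},\qquad G(i)=\sum_{t=1}^iT[t]x^{i-t},\qquad
\Phi(i)=(x^i,F(i),G(i)).
\]
Since $F(i)=F(i-1)+T[i]x^{i-1}$ and $G(i)=xG(i-1)+T[i]$, we can update $\Phi$ in
constant time per character. The next lemma is the standard Karp--Rabin test.

\begin{lemma}\label{lem:test}
With probability at least $1-n^{-c}$, for all $0\le i<j\le n$, the fragment
$T[i+1..j]$ is a palindrome if and only if $F(j)-F(i)=x^iG(j)-x^jG(i)$.
\end{lemma}

\begin{proof}
The two sides differ by $\sum_{t=i+1}^j(T[t]-T[i+j+1-t])x^{t-1}$. For a palindrome
this polynomial is zero. Otherwise it is nonzero and has fewer than $n$ roots. A
union bound over at most $n^2$ fragments bounds the failure probability by $n^3/p$.
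\end{proof}

When proving correctness we assume that this event holds. The time and space
bounds do not depend on it.

\paragraph{Landmarks.}
As in~\cite{GU}, a position $i$ is a \emph{landmark} while $\Phi(i)$ is in memory.
After reading $T[h]$, we can test in constant time whether $T[i+1..h]$ is a
palindrome, for any landmark $i<h$.

\section{Basic algorithm}\label{sec:basic}

Algorithm~\ref{alg:main} has three integer parameters: an initial step $d_0\ge1$,
a ratio $K\ge2$, and a threshold $B\ge2$. For now we assume that every position it
tests is a landmark. This will be checked for each variant.

\begin{algorithm}[ht]
\caption{Approximating the longest palindrome}\label{alg:main}
\begin{algorithmic}[1]
\STATE $\ell\gets0$; \ $d\gets d_0$; \ store $\Phi(0)$
\FOR{$h=1,\ldots,n$}
\STATE read $T[h]$, compute $\Phi(h)$, and update the landmarks
\STATE $i_0\gets d\lfloor(h-\ell-1)/d\rfloor$
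\FOR{$i=i_0$ and then $i=i_0-d$}
\STATE \textbf{if} $i\ge0$ and $T[i+1..h]$ is a palindrome \textbf{then}
$\ell\gets h-i$
\ENDFOR
\STATE \textbf{if} $\ell>Bd$ \textbf{then} $d\gets Kd$
\STATE output $\ell$
\ENDFOR
\end{algorithmic}
\end{algorithm}

In terms of the values of $\ell$ and $d$ at the start of iteration $h$, the tested
positions are exactly the $i\ge0$ with
\begin{equation}\label{eq:window}
d\mid i\qquad\text{and}\qquad\ell<h-i\le\ell+2d.
\end{equation}
The shorter suffix is tested first, so $\ell$ never decreases.

\begin{lemma}\label{lem:invariant}
After iteration $h$ we have $\ell\le L(T[1..h])\le\ell+2(d-1)$.
\end{lemma}

\begin{proof}
The first inequality holds because $\ell$ is zero or the length of a palindrome
that was found. For the second, we prove the following invariant by induction
on~$h$.
\begin{center}
\emph{Every palindrome $T[i+1..j]$ with $j\le h$ and $d\mid i$ has length at most
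$\ell$.}
\end{center}
It is trivial for $h=0$. At the start of iteration $h$, consider a palindrome
$T[i+1..h]$ with $d\mid i$. Either its length is at most $2d$, or trimming it by
$d$ gives a palindrome covered by the invariant for $h-1$. In both cases
$h-i\le\ell+2d$. So either $h-i\le\ell$ already, or $i$ is tested
by~\eqref{eq:window} and $\ell$ becomes at least $h-i$. Replacing $d$ with $Kd$
only weakens the invariant, which completes the induction.

Now take any palindrome $T[i+1..j]$ with $j\le h$, and let $t\in\{0,\ldots,d-1\}$
satisfy $d\mid i+t$. Either $j-i\le2t$, or trimming by $t$ gives a palindrome
covered by the invariant. Hence $j-i\le\ell+2t$.
\end{proof}

\begin{theorem}[Additive approximation]\label{thm:add}
For $E\in[1,n]$, Algorithm~\ref{alg:main} achieves additive error $E$ in
$\bigo(n/E)$ words and $\bigo(1)$ time per character.
\end{theorem}

\begin{proof}
Take $d_0=1+\lfloor E/2\rfloor$, $K=2$ and $B=n$. Then $d$ never changes, and the
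error is at most $2(d_0-1)\le E$. Keep $\Phi(i)$ for every multiple $i$ of $d_0$ in
an array, which has at most $2n/E+1$ entries.
\end{proof}

\section{Maintaining the landmarks}\label{sec:landmarks}

In the multiplicative variant the step grows with $\ell$, so only a few recent
multiples of each possible step are ever needed. Let $K=2^\kappa$ be the least
power of two with $K\ge1+\eps$, and set
\[
d_0=1,\qquad B=\lceil2K/\eps\rceil,\qquad
\Lambda=\min\{\lambda\in\mathbb Z_{\ge0}:BK^\lambda\ge n\}.
\]
The \emph{level} $\lambda(i)$ of a position $i\ge0$ is the largest
$\lambda\le\Lambda$ with $K^\lambda\mid i$. We use a table with $\Lambda+1$ rows
and $B+3$ columns, and write $\Phi(i)$ into
\[
\text{row }\lambda(i),\qquad\text{column }(i/K^{\lambda(i)})\bmod(B+3),
\]
overwriting whatever was there.

For $i>0$ we have $\lambda(i)=\min\{\Lambda,\lfloor z/\kappa\rfloor\}$, where $z$
is the number of trailing zero bits of $i$. A naive loop finds $z$ in
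$\bigo(\log n)$ time, which already gives the time bound of~\cite{GU}. For constant
time, note that $z$ is the index of the highest set bit of
$i\mathbin{\mathrm{xor}}(i-1)$. The highest set bit of a word can be located with
$\bigo(1)$ standard word operations, including multiplication~\cite{FW}.

\begin{theorem}[Multiplicative approximation]\label{thm:mult}
For $\eps\in[\frac2n,n]$, Algorithm~\ref{alg:main} achieves multiplicative error
$1+\eps$ in $\bigo(\frac{\log(n\eps)}{\log(1+\eps)})$ words and $\bigo(1)$ time per
character.
\end{theorem}

\begin{proof}
\emph{Tested positions are landmarks.} Every iteration starts with $\ell\le Bd$.
Indeed, $\ell$ grows to at most $(B+2)d\le BKd$, and $d$ is multiplied by $K$ if
$\ell$ exceeds $Bd$. Also, $d$ grows only when $Bd<n$, so it is a power of $K$ not
exceeding $K^\Lambda$. By~\eqref{eq:window}, a tested position $i$ therefore has
$K^{\lambda(i)}\ge d$ and $h\le i+(B+2)d$. Any later position with the same cell is
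at least $i+(B+3)K^{\lambda(i)}>h$, so $\Phi(i)$ is still there.

\emph{Error.} We apply Lemma~\ref{lem:invariant}. If $d=1$, the answer is exact.
Otherwise the last increase of $d$ shows that $\ell>Bd/K$, so
$2d<2K\ell/B\le\eps\ell$.

\emph{Space.} We have $B=\bigo(1+1/\eps)$, since $K<2(1+\eps)$. If $\Lambda>0$,
then $n>BK^{\Lambda-1}\ge2K^\Lambda/\eps$. So $\Lambda\le\log_K(n\eps)$ in all
cases. For $\eps\le1$ we have $K=2$ and $\log(n\eps)\ge1$, so the table has
$\bigo(\log(n\eps)/\eps)$ cells, and $\eps=\Theta(\log(1+\eps))$. For $\eps>1$ we
have $B=\bigo(1)$ and $\Lambda+1\le2\log(n\eps)/\log(1+\eps)$, because
$n\eps\ge1+\eps$.
\end{proof}

Theorems~\ref{thm:add} and~\ref{thm:mult} prove Theorem~\ref{thm:main}(a).

\section{Lower bounds}\label{sec:lower}

In this section $n$ is sufficiently large, $m=\lfloor n/2\rfloor$,
$k=\lceil2\log n\rceil$ and $g=6k$. For $u,v\in\Sigma^{n-m}$, consider the text of
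length $n$
\[
W(u,v)=u[m]\cdots u[2]\,u[1]\;v[1]\,v[2]\cdots v[n-m].
\]
The positions holding $u[t]$ and $v[t]$ have \emph{depth} $t$; they are at distance
$t-\frac12$ from the point $m+\frac12$. A fragment is \emph{central} if it is
centered at that point. We call a depth $t$, and the positions of that depth,
\emph{free} if $t\equiv2\pmod3$. On both sides, the free positions are exactly
those congruent to $m+2$ modulo $3$.

We first fix the other positions so that only central palindromes matter. Two
letters are enough for this.

\begin{lemma}\label{lem:background}
There is $\beta\in\{0,1\}^{n-m}$ such that, whenever $u$ and $v$ agree with $\beta$
at all non-free depths, every palindrome of length at least $g$ in $W(u,v)$ is
central.
\end{lemma}

\begin{proof}
Choose $\beta$ uniformly at random, and fix a non-central interval of at least $g$
positions. Its reflection swaps at least $3k$ pairs of positions, which we list
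from the inside out. The center of the interval is on one side of $m+\frac12$. In
each pair, the member on that side of the center is strictly deeper than its
partner, and its depth increases from each pair to the next.

Among three consecutive pairs, one has a free left member and one has a free right
member, so at least one has no free member. Thus at least $k$ pairs have no free
member. For the interval to hold a palindrome, each of them requires an equality
$\beta[t]=\beta[t']$ with $t'<t$, and the depths $t$ are distinct. Revealing
$\beta$ from left to right shows that all these equalities hold with probability at
most $2^{-k}\le n^{-2}$. They do not involve the free letters, and there are fewer
than $n^2$ intervals. So some $\beta$ violates an equality for every interval.
\end{proof}

Fix such a $\beta$. If $u$ and $v$ are as in the lemma and their longest common
prefix has length $a$, then
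\begin{equation}\label{eq:lcp}
2\min\{a,m\}\le L(W(u,v))\le\max\{2a,g\}.
\end{equation}

Next we write $M$ blocks of $b$ letters at the free depths. They are spaced so that
even an approximate answer reveals the first block in which $u$ and $v$ differ.

\begin{lemma}\label{lem:count}
Suppose that integers $b,M\ge1$ and $g\le r_0<r_1<\cdots<r_M\le m$ satisfy
\begin{equation}\label{eq:gap}
2r_j>f(2r_{j-1}+6b)\qquad\text{for }j=1,\ldots,M.
\end{equation}
Then every Las Vegas algorithm uses at least $\frac12Mb\log\sigma-1$ bits in
expectation on some input, and every Monte Carlo algorithm uses at least
$\frac15(M\log\min\{\sigma^b,n\}-1)$ bits.
\end{lemma}

\begin{proof}
Block $j$ consists of the $b$ free depths in $(r_{j-1},r_{j-1}+3b]$.
By~\eqref{eq:gap}, it lies within $(r_{j-1},r_j]$. Take a nonempty set
$Q\subseteq\Sigma^b$ and an element $z\in Q$. For $x\in Q^M$, let $u_x$ have $x_j$
in block $j$ for every $j$, zeros at the other free depths, and the letters of
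$\beta$ elsewhere. A \emph{probe} of $x$ is a vector in $Q^M$ of the form
\[
y=(x_1,\ldots,x_{j-1},a,z,\ldots,z),\qquad1\le j\le M,\quad a\in Q.
\]

Fix the random bits that the algorithm uses in each step. Its behavior is then
determined by the step number, its memory state and the remaining input. Call $x$
\emph{good} if the final answer on $W(u_x,u_y)$ is correct for every probe $y$ of
$x$. The first $m$ characters of this text depend only on $x$. Let $S(x)$ be the
memory state after reading them.

We claim that $S$ is injective on good vectors. Let good vectors $x$ and $x'$ first
differ in coordinate $j$. Then $y=(x_1,\ldots,x_j,z,\ldots,z)$ is a probe of both,
and~\eqref{eq:lcp} gives
\[
L(W(u_x,u_y))\ge2r_j,\qquad L(W(u_{x'},u_y))\le2r_{j-1}+6b.
\]
If $S(x)=S(x')$, the two texts receive the same correct answer $\ell$. Then
$2r_j\le f(\ell)\le f(2r_{j-1}+6b)$, contradicting~\eqref{eq:gap}.

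For a Las Vegas algorithm, take $Q=\Sigma^b$. With probability one all
$N=\sigma^{Mb}$ vectors are good, so their states are distinct bit strings. Fewer
than $N/2$ strings are shorter than $\log N-2$, so the average length of $S(x)$ is
at least $\frac12\log N-1$. Taking expectations over the random bits, some $x$
attains this bound in expectation.

For a Monte Carlo algorithm with $s$ bits, take $|Q|=\min\{\sigma^b,n\}$, and apply
the claim to the algorithm that runs five independent copies and returns the median
answer. Correct answers form an interval, so the median is wrong only if at least
three copies are. This has probability at most $10/n^3$. Each $x$ has at most
$M|Q|\le n^2$ probes, so it is good with probability at least $1-10/n\ge\frac12$.
For some choice of the random bits, at least half of all vectors are therefore
good, and $2^{5s}\ge\frac12|Q|^M$.
\end{proof}

It remains to choose the radii $r_j$. They grow arithmetically in the additive
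variant and geometrically in the multiplicative one.

\begin{theorem}[Las Vegas and additive lower bounds]\label{thm:lbadd}
A Las Vegas algorithm with $E\le0.99n$ or $1+\eps\le100$ needs
$\Omega(n\log\sigma)$ bits in expectation. A Monte Carlo algorithm with
$E\in[1,0.99n]$ needs $\Omega(\min\{n\log\sigma,\frac nE\log n\})$ bits.
\end{theorem}

\begin{proof}
Multiplicative error at most $100$ implies additive error $0.99n$, and so does any
smaller additive error. It is thus enough to treat $E\in[1,0.99n]$. Set
\[
b=\lceil E/1000\rceil,\qquad\Delta=3b+\lfloor E/2\rfloor+1,\qquad
r_j=g+j\Delta,\qquad M=\lfloor(m-g)/\Delta\rfloor.
\]
Condition~\eqref{eq:gap} holds because $2\Delta>6b+E$. We have
$\Delta\le0.503E+4$, which is at most $5E$ and, for large $n$, at most $m-g$. Hence
$M\ge1$, $M=\Omega(n/E)$ and $Mb=\Omega(n)$. Both bounds now follow from
Lemma~\ref{lem:count}.
\end{proof}

\begin{theorem}[Multiplicative lower bound]\label{thm:lbmult}
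A Monte Carlo algorithm with $\eps\in[n^{-0.98},n^{0.49}]$ needs
$\Omega(\frac{\log^2n}{\log(1+\eps)})$ bits.
\end{theorem}

\begin{proof}
Set $b=\lceil\log n\rceil$, so that $\sigma^b\ge n$, and let
\[
r_0=\lceil g(1+1/\eps)\rceil,\qquad
r_j=\lfloor(1+\eps)(r_{j-1}+3b)\rfloor+1,\qquad
M=\left\lfloor\frac{\log(m/r_0)}{2\log(1+\eps)}\right\rfloor.
\]
Condition~\eqref{eq:gap} holds by construction. Since $3b+1\le g\le\eps r_{j-1}$,
we have $r_j\le(1+\eps)^2r_{j-1}$, and hence $r_M\le m$. In the given range of
$\eps$ we have $(1+1/\eps)(1+\eps)^2\le8n^{0.98}$, so
$r_0(1+\eps)^2\le m/n^{0.01}$ for large $n$. This gives $M\ge1$ and
$M=\Omega(\frac{\log n}{\log(1+\eps)})$. By Lemma~\ref{lem:count}, the algorithm
needs $\Omega(M\log n)$ bits.
\end{proof}

Theorems~\ref{thm:lbadd} and~\ref{thm:lbmult} give parts (b)--(d) and complete the
proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{9}

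\bibitem{BEMS}
P.~Berenbrink, F.~Erg\"un, F.~Mallmann-Trenn, and E.~Sadeqi Azer.
Palindrome recognition in the streaming model.
In \emph{STACS 2014}, LIPIcs 25, pages 149--161, 2014.

\bibitem{FW}
M.~L. Fredman and D.~E. Willard.
Surpassing the information theoretic bound with fusion trees.
\emph{J. Comput. Syst. Sci.}, 47(3):424--436, 1993.

\bibitem{GMSU}
P.~Gawrychowski, O.~Merkurev, A.~M. Shur, and P.~Uzna\'nski.
Tight tradeoffs for real-time approximation of longest palindromes in streams.
In \emph{CPM 2016}, LIPIcs 54, pages 18:1--18:13, 2016.
Full version: arXiv:1610.03125.

\bibitem{GU}
P.~Gawrychowski and P.~Uzna\'nski.
Tight tradeoffs for approximating palindromes in streams.
arXiv:1410.6433, 2014.

\bibitem{GSZ}
E.~Grigorescu, E.~Sadeqi Azer, and S.~Zhou.
Streaming for aibohphobes: Longest palindrome with mismatches.
arXiv:1705.01887, 2017.

\bibitem{JW}
T.~S. Jayram and D.~P. Woodruff.
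Optimal bounds for Johnson--Lindenstrauss transforms and streaming problems with
subconstant error.
\emph{ACM Trans. Algorithms}, 9(3), 2013.

\bibitem{KR}
R.~M. Karp and M.~O. Rabin.
Efficient randomized pattern-matching algorithms.
\emph{IBM J. Res. Dev.}, 31(2):249--260, 1987.

\bibitem{Manacher}
G.~K. Manacher.
A new linear-time ``on-line'' algorithm for finding the smallest initial
palindrome of a string.
\emph{J. ACM}, 22(3):346--351, 1975.

\bibitem{PP}
B.~Porat and E.~Porat.
Exact and approximate pattern matching in the streaming model.
In \emph{FOCS 2009}, pages 315--323, 2009.

\end{thebibliography}
\end{document}
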